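\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{How strong must logarithmic chemotaxis be to cause blow-up\\ in high dimensions when the signal diffuses slowly?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper studies the fully parabolic Keller--Segel system
\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big),\\[1mm]
v_t=D\Delta v-v+u,
\end{array}\right.\qquad\qquad(\star)
\]
with no-flux boundary conditions in smoothly bounded domains $\Omega\subset\R^n$, where $0<D<1$.
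By a theorem of Zhao and Zheng, classical solutions are global in every dimension if $\chi\le 1-D$.

It is shown that the number $1-D$ is optimal. If $1-D<\chi\le1$ and $n$ is sufficiently large, then in every such domain, and at every mass level, $(\star)$ has smooth positive solutions which blow up in finite time in an asymptotically self-similar manner.

Hence the critical sensitivity converges to $1-D$ as $n\to\infty$. In particular, in high dimensions it is smaller than the value $\frac n{n-2}$ suggested by earlier results.
\end{abstract}

\section{Introduction}

\noindent{\bf Logarithmic sensitivity and blow-up.}\quad
Cells that move toward a chemical of their own production can aggregate so strongly that their density becomes unbounded. For the classical Keller--Segel model (\cite{KS}) in balls of dimension $n\ge3$, this can happen at any mass (\cite{W13}). If cells respond to relative changes of the signal, as the Weber--Fechner law proposes, attraction is weaker where the signal is large. The corresponding model is
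\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big),& x\in\Omega,\ t>0,\\[1mm]
v_t=D\Delta v-v+u,& x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0,& x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad& x\in\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain with smooth boundary, $\chi>0$, and $D>0$ is the ratio of the two diffusivities. We always assume that
\begin{equation}\label{init}
u_0\mbox{ and }v_0\mbox{ belong to }C^\infty(\bar\Omega)\mbox{ and are positive in }\bar\Omega.
\end{equation}
Positive multiples of solutions are solutions, so mass plays no role. The basic question is for which $\chi$ blow-up is possible, and it leads to the number
\[
\chi_\star(\Omega,D):=\inf\Big\{\chi>0\ \Big|\ \mbox{some solution of (\ref{0}), (\ref{init}) blows up in finite time}\Big\}\in[0,\infty].
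\]

\head{Known ranges of global solvability.}
For $D=1$, solutions are global (\cite{W11}) and bounded (\cite{F}) if $\chi<\sqrt{2/n}$. This range was enlarged in \cite{L} for convex planar domains and in \cite{Le} for $n\ge3$. The main tool is the coupled functional $\int_\Omega u^pv^{-r}$. For arbitrary $D>0$ and $n\ge2$, Zhao and Zheng (\cite{ZZ}) proved that (\ref{0}), (\ref{init}) has a global classical solution whenever
\begin{equation}\label{ZZ}
\chi<\frac{1-D}2+\frac12\sqrt{(1-D)^2+\frac{8D}n}.
\end{equation}
This is the earlier result closest to ours. For $D<1$, the right-hand side of (\ref{ZZ}) decreases to $1-D$ as $n\to\infty$.

Two other results point to the larger value $\frac n{n-2}$. Lankeit and Winkler (\cite{LW}) constructed global generalized solutions for $D=1$, $n\ge4$ and $\chi<\frac n{n-2}$. Fujie and Senba (\cite{FS}) obtained bounded classical solutions in convex domains for $\chi<\frac n{n-2}$ when $u_t$ is multiplied by a sufficiently small constant. After a dilation of the domain, their problem is (\ref{0}) with small $D$. Thus $\frac n{n-2}$ has been a natural candidate for $\chi_\star$, especially for slowly diffusing signals.

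Much less is known about upper bounds. For the parabolic-elliptic simplification in balls with $n\ge3$, radial solutions are global if $\chi<\frac2{n-2}$, and some of them blow up if $\chi>\frac{2n}{n-2}$ (\cite{NS}). We know of no published example of finite-time blow-up in (\ref{0}) itself.

\head{Main results: Blow-up above $1-D$.}
We show that in high dimensions it is (\ref{ZZ}) which identifies the correct threshold.

\begin{theo}\label{main}
Let $D\in(0,1)$ and $\chi\in(1-D,1]$. Then there exists $n_0=n_0(D,\chi)$ such that for each $n\ge n_0$ one can find $a\in(0,\frac n2-1]$ and positive radial functions $U,V\in C^\infty(\R^n)$ with the following property.

For every smoothly bounded domain $\Omega\subset\R^n$, every $x_0\in\Omega$ and every $m>0$ there are data satisfying (\ref{init}) and $\int_\Omega u_0=m$ whose classical solution has a finite maximal existence time $T_{max}$. Moreover, with some $\lambda>0$ and with $s:=T_{max}-t$,
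\begin{equation}\label{conv}
s^{a+1}u(x_0+\sqrt s\,z,t)\to\lambda U(z)\qquad\mbox{and}\qquad s^av(x_0+\sqrt s\,z,t)\to\lambda V(z)
\end{equation}
as $t\nearrow T_{max}$, locally uniformly in $z\in\R^n$.
\end{theo}

Together with (\ref{ZZ}), this determines the critical sensitivity in the limit of high dimension.

\begin{cor}\label{sharp}
Let $D\in(0,1)$, and for $n\ge2$ let $\Omega_n\subset\R^n$ be any smoothly bounded domain. Then
\[
\chi_\star(\Omega_n,D)>1-D\quad\mbox{for all }n,\qquad\mbox{and}\qquad\lim_{n\to\infty}\chi_\star(\Omega_n,D)=1-D.
\]
In particular, $\chi_\star(\Omega_n,D)<1<\frac n{n-2}$ for all large $n$.
\end{cor}

The number $n_0$ comes from a compactness argument and is not explicit. We do not determine $\chi_\star$ in any fixed dimension, and we make no claim about $n=3$.

\head{Strategy. Plan of the paper.}
The role of $1-D$ is visible in the quotient $uv^{-\theta}$ with $\theta:=\frac\chi{1-D}$. Weights of this kind are familiar from models with non-diffusing signals (see e.g.\ \cite{CPZ}). For this exponent the second-order coupling cancels, and $Y:=\ln(uv^{-\theta})$ solves
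\[
Y_t=\Delta Y+|\nabla Y|^2+(2\theta-\chi)\nabla Y\cdot\nabla\ln v+\theta D(\theta-1)|\nabla\ln v|^2-\theta\frac uv+\theta .
\]
For $\theta\le1$ the maximum principle bounds $Y$ from above. We use the same cancellation when $\theta>1$. In high dimensions it makes $u$ nearly proportional to $v^\theta$ in a certain spherical layer, and there the signal equation becomes superlinear.

We look for positive radial solutions of the profile system
\begin{equation}\label{profile}
\left\{\begin{array}{l}
\Delta U-\chi\nabla\cdot\big(\frac UV\nabla V\big)=\frac12z\cdot\nabla U+(a+1)U,\\[1mm]
D\Delta V+U=\frac12z\cdot\nabla V+aV
\end{array}\right.\qquad\mbox{in }\R^n
\end{equation}
by shooting inward from a large radius, with two parameters (Section \ref{s2}). For orbits which reach the unit sphere we prove bounds independent of $n$, and we derive a scalar limit equation near $|z|=\sqrt{2D(n-1)}$ (Section \ref{s3}). In Section \ref{s4} we show that the possible values of $U/V$ at this radius have a gap, and that two particular choices of $a$ lead to opposite sides of it. The Poincar\'e--Miranda theorem then yields a regular profile (Section \ref{s5}). Sections \ref{s6} and \ref{s7} transfer it to bounded domains and restore the term $-v$.

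Shooting methods have been used for the parabolic-elliptic Keller--Segel system in \cite{HMV} and \cite{BCKSV}. The principle that a self-similar profile is stable up to finitely many directions is known from \cite{CRS}, \cite{GS} and \cite{CZ}. The splitting into an inner and an outer problem follows the gluing method as used, for instance, in \cite{DPW}. The versions needed here are proved below.

From now on $D\in(0,1)$ and $\chi\in(1-D,1]$ are fixed, and all constants may depend on them. We write
\begin{equation}\label{par}
\theta:=\frac\chi{1-D},\qquad\eps:=\theta-1>0,\qquad\beta:=\theta D=\theta-\chi,\qquad\sigma:=\theta+\beta.
\end{equation}

\section{A first order system for radial profiles}\label{s2}

For $d\in\{1,D\}$ let
\[
r_d:=\sqrt{2d(n-1)}\qquad\mbox{and}\qquad b_d(r):=\frac{n-1}r-\frac r{2d}=\frac{r_d^2-r^2}{2dr},\quad r>0.
\]
Then
\begin{equation}\label{b}
b_1(r)\ge r_1-r,\qquad b_D'\le-\frac12,\qquad b_D(r_D-\xi)\to\frac\xi D\ \mbox{ locally uniformly as }n\to\infty.
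\end{equation}
A prime denotes $\frac d{dr}$, and \emph{a dot denotes $-\frac d{dr}$}, the derivative in the inward direction. In terms of
\begin{equation}\label{var}
w:=\frac U{DV},\qquad q:=-\frac{V'}V,\qquad j:=-\frac{U'}U-\chi q,
\end{equation}
the radial version of (\ref{profile}) reads
\begin{align}
\dot w&=yw,\qquad\mbox{where }y:=j-(1-\chi)q,\label{w}\\
\dot q&=b_Dq-q^2+\frac aD-w,\label{q}\\
\dot j&=b_1j-j^2+a+1-\chi q\Big(j+\frac r2\Big).\label{j}
\end{align}
We also use
\[
g:=q+\frac r{2D},\qquad h:=j+\frac r2,\qquad k:=j-\beta q=y-\eps q .
\]
The function $k$ is the inward logarithmic derivative of $UV^{-\theta}$. Its equation does not contain the large coefficient $\frac r2$ that multiplies $q$ in (\ref{j}).

\begin{lem}
Every solution of (\ref{w})--(\ref{j}) satisfies
\begin{align}
\dot g&=g\Big(\frac{n-1}r+\frac r{2D}-g\Big)-\frac1D\Big(\frac n2-a\Big)-w,\label{g}\\
\dot h&=h\Big(\frac{n-1}r+\frac r2-h-\chi q\Big)-\Big(\frac n2-1-a\Big),\label{h}\\
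\dot k&=k(b_1-\sigma q-k)+H,\qquad\mbox{where }H:=1-\eps a+\beta(w-\eps q^2),\label{k}\\
\dot y&=y\big(b_1-(2-\chi)q-y\big)+1+(1-\chi)w+\frac{\chi+D-1}D\Big(a-\frac r2q\Big).\label{y}
\end{align}
\end{lem}
\begin{proof}
The first two identities follow by substitution. For (\ref{k}), note that $b_1-b_D=\frac{1-D}D\cdot\frac r2$, so that $\beta(b_1-b_D)=\frac{\chi r}2$, and that $j(j+\chi q)=(k+\beta q)(k+\theta q)$. For (\ref{y}), use $j(j+\chi q)=(y+(1-\chi)q)(y+q)$ in the same way.
\end{proof}

\begin{defi}
Let $a>0$, $c\ge0$ and $R\ge2r_1$. The associated \emph{orbit} is the solution of (\ref{w})--(\ref{j}) for $r\le R$ with
\[
w(R)=c,\qquad q(R)=j(R)=0.
\]
It is called \emph{admissible} if it exists on $[1,R]$ and satisfies $g\ge0$ and $h\ge0$ there.
\end{defi}

Every orbit has $w\ge0$. The next lemma describes a region which orbits cannot leave.

\begin{lem}\label{trap}
i) If an orbit satisfies
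\begin{equation}\label{T}
w>\frac aD,\qquad q\le0,\qquad y\ge0
\end{equation}
at $r_\star$, then (\ref{T}) and $w\ge w(r_\star)$ hold at all smaller radii at which it exists. At these radii, $g\ge0$ implies $h>0$.

ii) If $r_D\ge2$, an admissible orbit cannot satisfy both (\ref{T}) and $w\ge\frac{a+1}D$ at a radius $r_\star\ge2$.
\end{lem}
\begin{proof}
i) In the region (\ref{T}) we have $\dot w\ge0$. Moreover $\dot q<0$ where $q=0$, and by (\ref{y}) $\dot y>0$ where $y=0$. This proves invariance. If also $g\ge0$, then $j\ge(1-\chi)q\ge-\frac{1-\chi}D\cdot\frac r2>-\frac r2$.

ii) Otherwise i) gives $q\le0$ and $\dot q\le-\frac1D$ on $[1,2]$. Hence $q(1)\le-\frac1D$, which contradicts $g(1)\ge0$.
\end{proof}

We shall also need two elementary facts on Riccati inequalities.

\begin{lem}\label{ric}
Let $f\in C^1([r-1,r])$.

i) If $C>0$ and $\dot f\le C-\frac12f^2$ wherever $f\le0$, then $f(r)\ge-\max\{2\sqrt C,4\}$.

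ii) The inequality $\dot f\le2|f|-f^2-34$ cannot hold throughout $[r-1,r]$.
\end{lem}
\begin{proof}
If i) failed, then $\dot f\le-\frac14f^2$, and $f$ would reach $-\infty$ within the distance $4/|f(r)|<1$. The inequality in ii) implies $\dot f\le-32-\frac12f^2$, which is impossible because $\int_\R\frac{df}{32+f^2/2}=\frac\pi4<1$.
\end{proof}

\section{Estimates independent of the dimension}\label{s3}

Admissibility alone restricts the size of $w$ and $q$. In this section the constants do not depend on $n$, $c$ or $R$.

\begin{lem}\label{bound}
For all $A>0$ and $L\ge0$ there is $C=C(A,L)$ such that if $r_D\ge L+3$, every admissible orbit with $a\le A$ satisfies
\[
w\le C\qquad\mbox{and}\qquad(1+|b_D|)\,|q|\le C\qquad\mbox{on }[r_D-L,R].
\]
\end{lem}
\begin{proof}
\emph{Upper bound for $q$.} On $[r_D-L-1,\infty)$, the function $b_D$ is bounded from above in terms of $L$. From $\dot q\le b_Dq+\frac AD$, $q(R)=0$ and $b_D'\le-\frac12$ we obtain
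\begin{equation}\label{qup}
q(r)\le\frac AD\int_0^\infty e^{b_D(r)s-s^2/4}\,ds\le\frac{C_1}{1+|b_D(r)|}\qquad\mbox{on }[r_D-L-1,R]
\end{equation}
with some $C_1=C_1(A,L)$.

\emph{Bound for $w$.} Choose $M_0>2C_1+\frac{A+1}D$ such that $\beta M_0>\eps A+\beta\eps C_1^2$, and let $M:=M_0e^{\eps C_1}$. By (\ref{qup}), on $[r_D-L-1,R]$ we then have
\begin{equation}\label{impl}
\dot q<-C_1\quad\mbox{and}\quad H>0\qquad\mbox{wherever }q\ge0\mbox{ and }w\ge M_0.
\end{equation}
Suppose that $w\ge M$ somewhere in $[r_D-L,R]$, and let $r_\star$ be the largest such radius. Then $y(r_\star)\ge0$, also in the case $r_\star=R$. Lemma \ref{trap} ii) therefore shows that $q(r_\star)>0$.

If $k(r_\star)\ge0$, we move inward. By (\ref{k}), (\ref{impl}) and $y=k+\eps q$, the inequalities $k\ge0$ and $w\ge M$ persist as long as $q\ge0$. Thus $\dot q<-C_1$, and $q$ vanishes at a point of $[r_\star-1,r_\star]$. There $y=k\ge0$ and $w\ge M$, contrary to Lemma \ref{trap} ii).

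If $k(r_\star)<0$, we move outward on $I:=[r_\star,\min\{r_\star+1,R\}]$. As long as $k\le0\le q$, we have $w'\ge-\eps C_1w$ and hence $w\ge M_0$. By (\ref{impl}), then $q'>C_1$, and $k'<0$ wherever $k=0$. So $k\le0\le q$ and $q'>C_1$ hold on all of $I$. This contradicts either (\ref{qup}) or $q(R)=0$. We conclude that $w<M$ on $[r_D-L,R]$.

\emph{Lower bound for $q$.} On the interval where $b_D\le-2\sqrt M$, the function $-2M/|b_D|$ is negative and decreases inward. At a point where $q$ equals it,
\[
\dot q>2M-\frac{4M^2}{b_D^2}-M\ge0.
\]
Hence $q\ge-2M/|b_D|$ on this interval. For any other $r\in[r_D-L,R]$, the function $|b_D|$ is bounded on $[r-1,r]$ in terms of $A$ and $L$. Therefore $\dot q\le C-\frac12q^2$ there, and Lemma \ref{ric} i) applies.
\end{proof}

\begin{cor}\label{klow}
For all $A>0$ and $L\ge0$ there is $C=C(A,L)$ such that if $r_D\ge L+4$, every admissible orbit with $a\le A$ satisfies
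\[
k\ge-C\qquad\mbox{and}\qquad y\ge-C\qquad\mbox{on }[r_D-L,r_1+1].
\]
\end{cor}
\begin{proof}
On $[r_D-L-1,r_1+1]$ we have $b_1\ge-1$, and $q$ and $H$ are bounded by Lemma \ref{bound}. So (\ref{k}) gives $\dot k\le C-\frac12k^2$ wherever $k\le0$. Now use Lemma \ref{ric} i) and $y=k+\eps q$.
\end{proof}

We next let $n\to\infty$, allowing $a$, $c$ and $R$ to vary. Put $\bar r:=\frac12(r_D+r_1)$. Since $D<1$, both $\bar r-r_D$ and $B:=r_1-\bar r-4$ tend to infinity. By (\ref{b}) and Lemma \ref{bound}, admissible orbits with bounded $a$ thus satisfy
\begin{equation}\label{sep}
b_1\ge B\to\infty\quad\mbox{on }(0,\bar r+4],\qquad\mbox{and}\qquad\sup_{[\bar r,R]}|q|\to0.
\end{equation}

\begin{lem}\label{limit}
Consider a sequence of admissible orbits with $n\to\infty$, $a\to a_\infty\in(0,\infty)$ and $w(r_D)\to w_\infty>0$. Then
\begin{equation}\label{kzero}
\sup_{[r_D-L,\bar r]}|k|\to0\qquad\mbox{for each }L\ge0.
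\end{equation}
Moreover, with $\alpha:=a_\infty/D$, the system
\begin{equation}\label{lim}
W_\xi=\eps QW,\qquad Q_\xi=\frac\xi DQ-Q^2+\alpha-W
\end{equation}
has a solution on all of $\R$ with $W(0)=w_\infty$.
\end{lem}
\begin{proof}
Fix $\mu\in(0,1)$. On $[r_D-L-2,\bar r]$, the functions $q$ and $H$ are bounded. For large $n$, (\ref{k}) and (\ref{sep}) therefore show that on this interval
\[
\dot k\le-\frac{\mu B}4\quad\mbox{if }k\le-\mu,\qquad\mbox{and}\qquad\dot k\ge\frac{\mu B}4\quad\mbox{if }\mu\le k\le\frac B2.
\]
If $k\le-\mu$ at a point of $[r_D-L,\bar r]$, then $k\le-\frac{\mu B}4$ one unit further inward. For large $n$ this contradicts Corollary \ref{klow}. If $k\ge\mu$ at such a point, then $k\ge\frac{\mu B}4$ on $[r_D-L-2,r_D-L-1]$. Since $y=k+\eps q$ is bounded from below on $[r_D-L-2,r_D]$, it follows that
\[
w(r_D-L-2)\ge w(r_D)\,e^{\mu B/4-C}.
\]
For large $n$ this contradicts Lemma \ref{bound}, and (\ref{kzero}) is proved.

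Consequently the functions $\xi\mapsto(w,q)(r_D-\xi)$ are bounded in $C^1$ on each compact interval. A subsequence converges locally uniformly, and by (\ref{b}) and (\ref{kzero}) its limit solves (\ref{lim}).
\end{proof}

\section{A gap in the values of $w(r_D)$}\label{s4}

\subsection{The limit problem}

The system (\ref{lim}) has global solutions with $W\equiv0$, but none in which $W(0)$ is small and positive.

\begin{lem}\label{gap}
If $\alpha>0$ and $(W,Q)$ solves (\ref{lim}) on $\R$ with $W(0)>0$, then
\[
W(0)\ge\eta_0(\alpha):=\alpha\,\frac{\int_\R e^{-\xi^2/(2D)-\sqrt\alpha|\xi|}\,d\xi}{\int_\R e^{-\xi^2/(2D)+\theta\sqrt\alpha|\xi|}\,d\xi}.
\]
\end{lem}
\begin{proof}
The positive function $Z:=W^{1/\eps}$ satisfies $Z_\xi=QZ$ and
\begin{equation}\label{Z}
Z_{\xi\xi}=\frac\xi DZ_\xi+\alpha Z-Z^\theta.
\end{equation}
Let $E:=\frac12Z_\xi^2-\frac\alpha2Z^2+\frac1{\theta+1}Z^{\theta+1}$, so that $E_\xi=\frac\xi DZ_\xi^2$. We claim that $E\le0$ on $\R$.

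As (\ref{Z}) is invariant under reflection, it suffices to exclude that $E(\xi_0)>0$ for some $\xi_0\ge0$. In that case $E\ge E(\xi_0)$ on $[\xi_0,\infty)$. At each zero of $Z_\xi$ in this interval we then have $W>\alpha$ and thus $Z_{\xi\xi}<0$. So $Z_\xi$ eventually has a strict sign, and $Z$ has a limit in $[0,\infty]$. If this limit is finite, then $Z_\xi\to0$ along a sequence, and the lower bound for $E$ yields $\lim W>\alpha$. Hence $\lim W>\alpha$ in either case.

If $Z_\xi<0$ eventually, then also $Z_{\xi\xi}<0$ eventually, which is incompatible with $Z>0$. If $Z_\xi>0$ eventually, then $Q>0$ and $W$ increases. We integrate $(e^{-\xi^2/(2D)}Q)_\xi\le-e^{-\xi^2/(2D)}(W-\alpha)$ up to infinity and find
\[
Q(\xi)\ge(W(\xi)-\alpha)\int_0^\infty e^{-\xi s/D-s^2/(2D)}\,ds\ge\frac D{2\xi}(W(\xi)-\alpha)
\]
for large $\xi$. Then $W_\xi\ge\frac{\eps D}{2\xi}W(W-\alpha)$, so $W$ blows up at a finite $\xi$. This proves the claim.

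From $E\le0$ we get $|Q|\le\sqrt\alpha$, whence $e^{-\sqrt\alpha|\xi|}\le Z(\xi)/Z(0)\le e^{\sqrt\alpha|\xi|}$. We may thus integrate (\ref{Z}) against $e^{-\xi^2/(2D)}$ to obtain
\[
\alpha\int_\R e^{-\xi^2/(2D)}Z\,d\xi=\int_\R e^{-\xi^2/(2D)}Z^\theta\,d\xi.
\]
The assertion follows because $Z(0)^{\theta-1}=W(0)$.
\end{proof}

\subsection{Two reference values of $a$}

Both sides of the gap are relevant. To see this we consider
\[
a_0:=\frac1{2\eps}\qquad\mbox{and}\qquad a_1:=3+\frac{35+\beta}\eps .
\]

\begin{lem}\label{small}
Along any sequence of admissible orbits with $a=a_0$ and $n\to\infty$, we have $w(r_D)\to0$.
\end{lem}
\begin{proof}
Otherwise, Lemmas \ref{bound} and \ref{limit} give $k(\bar r)\to0$ along a subsequence. On the other hand, (\ref{sep}) shows that $H\ge\frac14$ on $[\bar r,R]$ for large $n$. As $k(R)=0$, (\ref{k}) implies $k\ge0$ there. On $[\bar r,\bar r+4]$ it moreover gives $\dot k\ge\frac14$ wherever $k\le1$. Hence $k(\bar r)\ge1$, a contradiction.
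\end{proof}

\begin{lem}\label{large}
There is $\eta_1>0$ such that for all large $n$, every admissible orbit with $a=a_1$ satisfies $w(r_D)\ge\eta_1$.
\end{lem}
\begin{proof}
By the choice of $a_1$,
\begin{equation}\label{H}
H\le-34\qquad\mbox{wherever }w\le1.
\end{equation}
Section \ref{s3} provides $C>0$ and $L\ge0$, independent of $n$, such that $y\ge-C$ and $\eps|q|\le C$ on $[r_D-1,r_1+1]$, and such that $|q|\le1$ on $[r_D+L,R]$. By (\ref{b}) and (\ref{sep}), for large $n$ we also have
\begin{equation}\label{coef}
b_1-\sigma q\ge-2\quad\mbox{on }[r_D-1,r_1],\qquad|b_1-\sigma q|\le2\quad\mbox{on }[r_1,r_1+1].
\end{equation}
We claim that $w>e^{-C}$ on $[r_D+L,r_1]$. If not, let $r_\star$ be the largest point of this interval with $w(r_\star)\le e^{-C}$. Since $w'=-yw\le Cw$, we have $w\le1$ on $[r_\star,r_\star+1]$.

If $r_\star=r_1$, then (\ref{k}), (\ref{H}) and (\ref{coef}) give $\dot k\le2|k|-k^2-34$ on $[r_1,r_1+1]$. This is ruled out by Lemma \ref{ric} ii).

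If $r_\star<r_1$, then $y(r_\star)\le0$. On $[r_\star,r_\star+1]$ we know that $q\ge-1$, and that $\dot q\ge\frac{a_1}D-2\ge1$ wherever $q\le0$. Hence $q(r_\star)\ge0$, and so $k(r_\star)\le0$. Now move inward on $[r_\star-1,r_\star]$. As long as $k\le0$ we have $\dot w\le Cw$, thus $w\le1$, and thus $\dot k<0$ wherever $k=0$. So $k\le0$ and $w\le1$ on this whole interval. There again $\dot k\le2|k|-k^2-34$, which is impossible.

The claim and $y\ge-C$ yield $w(r_D)\ge\eta_1:=e^{-C(L+1)}$.
\end{proof}

\begin{cor}\label{three}
There exist $\eta>0$ and $n_0$ such that for $n\ge n_0$ we have $r_D\ge4$ and $a_2:=\frac n2-1>a_1$, and every admissible orbit satisfies
\[
w(r_D)<\eta\ \mbox{ if }a=a_0,\qquad w(r_D)\ne\eta\ \mbox{ if }a\in[a_0,a_1],\qquad w(r_D)>\eta\ \mbox{ if }a=a_1.
\]
\end{cor}
\begin{proof}
Take $\eta\in(0,\eta_1)$ with $\eta<\eta_0(a/D)$ for all $a\in[a_0,a_1]$. The first and the third statement follow from Lemmas \ref{small} and \ref{large}. If the second failed for infinitely many $n$, Lemma \ref{limit} would produce a solution of (\ref{lim}) with $W(0)=\eta$, contrary to Lemma \ref{gap}.
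\end{proof}

\section{Existence of a regular profile}\label{s5}

From now on $n\ge n_0$ is fixed, and constants may depend on $n$. We use the Poincar\'e--Miranda theorem (\cite{M}) in the following form. Let $\Phi_1$ and $\Phi_2$ be continuous on a closed rectangle, with $\Phi_1\le0$ on the left side, $\Phi_1\ge0$ on the right side, $\Phi_2\le0$ on the bottom and $\Phi_2\ge0$ on the top. Then $\Phi_1$ and $\Phi_2$ have a common zero.

\begin{lem}\label{corner}
For all $\delta\in(0,1)$ and $R\ge2r_1$ there is an orbit with $a\in[a_0,a_2]$ such that $g\ge0$ and $h\ge0$ on $[\delta,R]$, and $g(\delta)=h(\delta)=0$.
\end{lem}
\begin{proof}
For $(a,c)\in\mathcal R:=[a_0,a_2]\times[0,\frac nD]$, let $\rho=\rho(a,c)$ be the largest zero of $gh$ in $[\delta,R]$, and let $\rho:=\delta$ if there is none. While $g$ and $h$ are nonnegative and $r\ge\delta$, (\ref{g}) and (\ref{h}) give $\dot g\le Cg$ and $\dot h\le Ch$ with $C=C(\delta,R)$. So $q$, $j$ and then $w$ stay bounded, and the orbit exists slightly beyond $\rho$.

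At a zero of $g$ we have $\dot g<0$. If $a<a_2$, then $\dot h<0$ at a zero of $h$. If $a=a_2$, then (\ref{h}) shows that $h$ has no zero. All zeros are thus transversal. Hence $\rho$, $g(\rho)$ and $h(\rho)$ are continuous on $\mathcal R$, and so is
\[
\Phi_2:=(\rho-\delta)\big(h(\rho)-g(\rho)\big).
\]
For $c=0$ we have $w\equiv0$, so $q\ge0$ and $g>0$, and therefore $\Phi_2\le0$. For $c=\frac nD$, (\ref{T}) holds at $R$. Then $h(\rho)>0$ by Lemma \ref{trap} i), and therefore $\Phi_2\ge0$.

The zero set of $\Phi_2$ is the union of the closed sets
\begin{align*}
\mathcal C&:=\{g(\rho)=h(\rho)=0\},\\
\mathcal G_0&:=\{\rho=\delta\}\cap\{a\le a_1\mbox{ and }w(r_D)\le\eta\},\\
\mathcal G_1&:=\{\rho=\delta\}\cap\{a\ge a_1\mbox{ or }w(r_D)\ge\eta\}.
\end{align*}
Put $\mathcal E_0:=\mathcal C\cup\mathcal G_0\cup\{a=a_0\}$, $\mathcal E_1:=\mathcal G_1\cup\{a=a_2\}$ and $\Phi_1:=\dist(\cdot,\mathcal E_0)-\dist(\cdot,\mathcal E_1)$. The Poincar\'e--Miranda theorem yields a common zero of $\Phi_1$ and $\Phi_2$. It lies in $\mathcal E_0\cup\mathcal E_1$ and has the same distance from both sets, so it lies in $\mathcal E_0\cap\mathcal E_1$.

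Orbits with $\rho=\delta$ are admissible. By Corollary \ref{three}, $\mathcal G_1$ thus meets neither $\mathcal G_0$ nor $\{a=a_0\}$. The side $\{a=a_2\}$ does not meet $\mathcal E_0$, because $a_2>a_1$ and because $h>0$ when $a=a_2$. Hence $\mathcal E_0\cap\mathcal E_1=\mathcal C\cap\mathcal G_1$, and any point of this set has the required properties.
\end{proof}

These orbits obey bounds which allow us to send $\delta$ to zero and $R$ to infinity.

\begin{lem}\label{unif}
There are positive constants $\delta_0$, $R_0$ and $C$ such that for $\delta\le\delta_0$ and $R\ge R_0$, the orbits from Lemma \ref{corner} satisfy
\begin{equation}\label{unif1}
0\le w\le C\qquad\mbox{and}\qquad|q|+|j|\le C\min\Big\{r,\frac1r\Big\}\qquad\mbox{on }[\delta,R].
\end{equation}
\end{lem}
\begin{proof}
Lemma \ref{bound} with $A=a_2$ and $L=0$ gives $w\le C$ and $|q|\le C/r$ on $[r_D,R]$. For $r\ge2r_1$ we have $b_1\le-\frac r4$, and by (\ref{j})
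\[
|\dot j-b_1j|\le j^2+\frac{C_1}r|j|+C_1
\]
with some $C_1>0$. Let $\Gamma:=8C_1$. If $R_0\ge2r_1$ is large and $r\ge R_0$, then $\dot j<0$ where $j=\Gamma/r$, and $\dot j>0$ where $j=-\Gamma/r$. Hence $|j|\le\Gamma/r$ on $[R_0,R]$.

Next let $K:=\frac nD$. Where $q=\frac{n-1}r+K$, we have $\dot q\le-K^2+\frac aD<0$. Therefore
\begin{equation}\label{qsing}
q\le\frac{n-1}r+K\qquad\mbox{on }[\delta,R].
\end{equation}
Since $\chi\le1$, this implies that at points with $r\le1$ and $j\ge0$,
\[
j'=j^2+(\chi q-b_1)j+\frac{\chi r}2q-a-1\le j^2+(K+1)j+n+K.
\]
As $j(\delta)<0$, we may compare $j$ with the solution of the corresponding equation which vanishes at $r=0$. This gives $j\le Cr$ on $[\delta,\delta_0]$, where $\delta_0\in(0,1)$ depends only on $n$ and $D$.

On $[\delta_0,R_0]$, (\ref{h}) and $g\ge0$ yield $\dot h\le Ch$, so $j$ is bounded there as well. Consequently $y\le j+\frac r{2D}\le C$ on $[\delta,R_0]$, and $w\le C$ follows from (\ref{w}).

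Finally, $q'\le q^2+C$ at points with $r\le1$ and $q\ge0$, and $q(\delta)<0$. Thus $q\le Cr$ for small $r$. Together with (\ref{qsing}), $g\ge0$ and $h\ge0$, these estimates prove (\ref{unif1}).
\end{proof}

\begin{lem}\label{prof}
For some $a\in[a_0,a_2]$, the system (\ref{profile}) has a positive radial solution $(U,V)\in(C^\infty(\R^n))^2$ for which, as $r\to\infty$,
\begin{equation}\label{decay}
w=O(r^{-2}),\qquad w'=O(r^{-3}),\qquad q=\frac{2a}r+O(r^{-3}),\qquad q'=O(r^{-2}).
\end{equation}
\end{lem}
\begin{proof}
Let $\delta\to0$ and $R\to\infty$. By the Arzel\`a--Ascoli theorem we obtain $a\in[a_0,a_2]$ and a solution of (\ref{w})--(\ref{j}) which satisfies (\ref{unif1}) on $(0,\infty)$. Define
\[
V(r):=\exp\Big(-\int_0^rq\Big),\qquad U:=DwV,\qquad\gamma(r):=r^{n-1}e^{-r^2/(4D)}.
\]
Then $(\gamma V')'=\gamma V(\frac aD-w)$. By (\ref{unif1}), $\gamma V'$ tends to zero at both ends of $(0,\infty)$. So $\int_0^\infty\gamma V(\frac aD-w)=0$, and thus $w\not\equiv0$. Since $y$ is bounded, (\ref{w}) shows that $w$ is positive and has a positive limit at $r=0$.

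Moreover $|U'|+|V'|\le Cr$ near zero. Hence $U$ and $V$ belong to $C^1(\R^n)$, and they solve (\ref{profile}) in the sense of distributions also across the origin. Elliptic regularity, applied alternately to the two equations, shows that they are smooth.

As $r\to\infty$, (\ref{q}), (\ref{j}) and (\ref{unif1}) give
\[
\frac r2q=Dq'+a-Dw+O(r^{-2}),\qquad\frac r2(j+\chi q)=j'+a+1+O(r^{-2}).
\]
Subtracting and using $w\ge0$, we find
\[
(\ln w)'=-y\le-\frac2r-\frac2r(j-Dq)'+O(r^{-3}).
\]
An integration by parts shows that $\int_1^r\frac1s(j-Dq)'(s)\,ds$ is bounded. This proves $w=O(r^{-2})$, and then $w'=-yw=O(r^{-3})$.

Therefore $\tilde q:=q-\frac{2a}r$ satisfies $\tilde q'+b_D\tilde q=O(r^{-2})$. Multiplying by $\gamma$ and integrating over $(r,\infty)$ yields $\tilde q=O(r^{-3})$, and hence $\tilde q'=O(r^{-2})$.
\end{proof}

\section{Two linear problems}\label{s6}

We now assume $x_0=0\in\Omega$. We work on the time interval $[-T,0)$ with $T\le1$ and write $s:=-t$. For $f=(f_1,f_2):=(\frac uv,\ln v+t)$, the equations in (\ref{0}) become
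\begin{equation}\label{f}
f_t=\cL f+N(f)+(f_1,0)\quad\mbox{in }\Omega,\qquad\partial_\nu f=0\quad\mbox{on }\partial\Omega,
\end{equation}
where $\cL f:=(\Delta f_1,\ D\Delta f_2+f_1)$ and
\[
N(f):=\Big((2-\chi)\nabla f_1\cdot\nabla f_2+(1-\chi-D)f_1\big(\Delta f_2+|\nabla f_2|^2\big)-f_1^2,\ \ D|\nabla f_2|^2\Big).
\]
By Lemma \ref{prof}, the pair
\[
F(x,t):=\Big(\frac1s\cdot\frac UV\Big(\frac x{\sqrt s}\Big),\ \ \ln V\Big(\frac x{\sqrt s}\Big)-a\ln s\Big)
\]
solves $F_t=\cL F+N(F)$ in $\R^n\times(-\infty,0)$.

Let $\|\cdot\|$ be the supremum norm on $\R^n$ or on $\Omega$, as appropriate, and set
\begin{align*}
[f]_s&:=s\|f_1\|+s^{3/2}\|\nabla f_1\|+s^{1/2}\|\nabla f_2\|+s\|\nabla^2f_2\|,\\
\langle G\rangle_s&:=s^2\|G_1\|+s\|G_2\|+s^{3/2}\|\nabla G_2\|.
\end{align*}
We record two properties. The first is seen by counting powers of $s$, and the second follows from (\ref{decay}).
\begin{itemize}
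\item[(P1)] $N$ is the sum of a quadratic and a cubic expression. The associated multilinear forms are bounded from $[\cdot]_s$ to $\langle\cdot\rangle_s$, uniformly in $s$. This remains true if all suprema are taken over a subset.
\item[(P2)] $[F(t)]_s$ is finite and independent of $t$. Outside any neighborhood of $x=0$, the functions $F_1,\nabla F_1,\nabla F_2$ and $\nabla^2F_2$ are bounded uniformly in $t\in[-1,0)$, and they tend to zero uniformly as $|x|\to\infty$. On compact subsets of $\R^n\setminus\{0\}$, also $F_2$ is uniformly bounded.
\end{itemize}
For an exponent $\kappa$ to be chosen we introduce the norms
\[
\|\phi\|_{in}:=\sup s^{-\kappa}\big([\phi(t)]_s+|\phi_2(0,t)|\big),\qquad
\|\psi\|_{out}:=\sup\big(s^{-\kappa}[\psi(t)]_s+\|\psi_2(t)\|\big)
\]
for functions on $\R^n$ and on $\bar\Omega$, respectively, and $\|G\|_*:=\sup s^{-\kappa}\langle G(t)\rangle_s$ in both cases. The suprema are over $t\in[-T,0)$. All functions, and all derivatives occurring in these norms, are required to be continuous in $(x,t)$. Solutions of linear problems are understood in the sense of Duhamel's formula.

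The linearization at $F$ may have growing modes. There are only finitely many, and they can be removed by the choice of initial data.

\begin{lem}\label{inner}
There exist $\kappa\in(0,\frac14)$, $K_1\ge1$ and a bounded function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(r)\to0$ as $r\to\infty$ such that the following holds. For each $T\in(0,1]$ there is a linear map $G\mapsto\phi=\mathcal S_{in}G$ such that
\begin{equation}\label{lin}
\phi_t=\cL\phi+N'(F)\phi+G\qquad\mbox{in }\R^n\times(-T,0),
\end{equation}
that $\|\phi\|_{in}\le K_1\|G\|_*$, and that
\begin{equation}\label{tail}
T|\phi_1(x,-T)|\le T^\kappa\,\|\phi\|_{in}\;\omega\big(|x|/\sqrt T\big)\qquad\mbox{for all }x\in\R^n.
\end{equation}
\end{lem}
\begin{proof}
Let $(\Lambda_\tau f)(z):=(\tau f_1(\sqrt\tau z),f_2(\sqrt\tau z))$. The substitution $\phi(t)\mapsto\Lambda_\tau\phi(\tau t)$ preserves the homogeneous version of (\ref{lin}). As the norms scale accordingly, we may assume $T=1$.

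Let $X$ be the Banach space of all $f\in C^1(\R^n)\times C^2(\R^n)$ with $\|f\|_X:=[f]_1+|f_2(0)|<\infty$. The free evolution is
\[
e^{t\cL}f=\Big(e^{t\Delta}f_1,\ \ e^{Dt\Delta}f_2+\int_0^te^{(D(t-t')+t')\Delta}f_1\,dt'\Big).
\]
For $t\in(0,1]$ it satisfies
\[
\|e^{t\cL}f\|_X\le C_1\|f\|_X\qquad\mbox{and}\qquad\|e^{t\cL}G\|_X\le C_1t^{-1/2}\langle G\rangle_1.
\]
Moreover, the $C^{1/2}$ seminorms of the highest derivatives in $\|e^{t\cL}G\|_X$ are at most $Ct^{-3/4}\langle G\rangle_1$. Fix $\tau\in(0,1)$ with $C_1\tau^{1/2}\le\tau^{1/4}$. By (P1), (P2) and Picard iteration, (\ref{lin}) is uniquely solvable on $[-1,-\tau]$ for any $\phi(-1)=f\in X$, and
\begin{equation}\label{step}
\sup_{[-1,-\tau]}\|\phi(t)\|_X\le C\Big(\|f\|_X+\sup_{[-1,-\tau]}\langle G(t)\rangle_1\Big).
\end{equation}

For $G=0$ define $Sf:=\Lambda_\tau\phi(-\tau)$, that is,
\begin{equation}\label{S}
Sf=\Lambda_\tau e^{(1-\tau)\cL}f+\Lambda_\tau\int_{-1}^{-\tau}e^{(-\tau-t)\cL}N'(F(t))\phi(t)\,dt.
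\end{equation}
Let $f$ vary in the unit ball of $X$. By (P2), the integral and its derivatives occurring in $\|\cdot\|_X$ are uniformly small for large $|x|$. They are also bounded and equicontinuous, by the H\"older estimate above. Hence the second term in (\ref{S}) defines a compact operator on $X$.

From the first term we subtract the value of its second component at the origin, which is an operator of rank one. The remainder has norm at most $C_1\tau^{1/2}\le\tau^{1/4}$. By the analytic Fredholm theorem, the spectrum of $S$ outside the disc of radius $\tau^{1/4}$ thus consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $\kappa\in(0,\frac14)$ such that no spectral value has modulus $\tau^\kappa$. The Riesz projections $P_-$ and $P_+$ for the parts of the spectrum inside and outside this circle are real, and $X_+:=P_+X$ has finite dimension. With some $\mu_-<\tau^\kappa<\mu_+$,
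\[
\|S^iP_-\|\le C\mu_-^i\qquad\mbox{and}\qquad\|S^{-i}P_+\|\le C\mu_+^{-i}\qquad\mbox{for all integers }i\ge0,
\]
where negative powers are taken in $X_+$.

Solutions of (\ref{lin}) correspond, through $f^i:=\Lambda_{\tau^i}\phi(-\tau^i)$, to solutions of a recursion $f^{i+1}=Sf^i+p^i$. Here $p^i$ depends linearly on $G$, and $\|p^i\|_X\le C\tau^{\kappa i}\|G\|_*$ by (\ref{step}). The Lyapunov--Perron formula
\[
f^i:=\sum_{0\le l<i}S^{i-1-l}P_-p^l-\sum_{l\ge i}S^{i-1-l}P_+p^l
\]
gives a solution with $\|f^i\|_X\le C\tau^{\kappa i}\|G\|_*$ and $f^0\in X_+$. Using (\ref{step}) between consecutive times $-\tau^i$, we obtain $\|\phi\|_{in}\le K_1\|G\|_*$.

Finally let $\ell(f):=\limsup_{|z|\to\infty}|f_1(z)|$. By (\ref{S}), $\ell(Sf)\le\tau\ell(f)$. For $f\in X_+$ this implies
\[
\ell(f)\le\tau^i\|S^{-i}f\|_X\le C(\tau/\mu_+)^i\|f\|_X\to0\qquad\mbox{as }i\to\infty.
\]
Since $X_+$ has finite dimension, $f_1$ decays uniformly on its unit ball. This gives (\ref{tail}).
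\end{proof}

In $\Omega$ we only need the free evolution. We use the classical bounds
\[
|\nabla_x^i\mathcal K(x,x',t)|\le Ct^{-(n+i)/2}e^{-|x-x'|^2/(Ct)},\qquad i\in\{0,1,2\},\ t\in(0,1],
\]
for the Neumann heat kernel $\mathcal K$ of a smoothly bounded domain (\cite{EI}; see also \cite{Mo}). Since $\int_\Omega\mathcal K\,dx'=1$, they imply that the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}\varphi\|\le Ct^{-1/2}\|\varphi\|\qquad\mbox{and}\qquad\|\nabla^ie^{t\Delta}\varphi\|\le Ct^{-(i-1)/2}\|\nabla\varphi\|\quad\mbox{for }i\in\{1,2\}.
\end{equation}

\begin{lem}\label{outer}
There is $K_2>0$ such that for all $T\in(0,1]$, the solution $\psi=\mathcal S_{out}G$ of
\[
\psi_t=\cL\psi+G\ \mbox{ in }\Omega\times(-T,0),\qquad\partial_\nu\psi=0,\qquad\psi(-T)=0,
\]
satisfies $\|\psi\|_{out}\le K_2\|G\|_*$. Moreover, $\psi_2(0,t)$ has a finite limit as $t\nearrow0$.
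\end{lem}
\begin{proof}
Let $\|G\|_*\le1$. For $i\in\{0,1\}$, the maximum principle and (\ref{heat}) give
\[
\|\nabla^i\psi_1(t)\|\le C\int_s^\infty(\varsigma-s)^{-i/2}\varsigma^{\kappa-2}\,d\varsigma\le Cs^{\kappa-1-i/2}.
\]
So the source $\psi_1+G_2$ in the second equation is bounded by $Cs^{\kappa-1}$, and its gradient by $Cs^{\kappa-3/2}$. As $\kappa<\frac12$, it follows that
\[
\|\nabla^{i+1}\psi_2(t)\|\le C\int_s^\infty(\varsigma-s)^{-i/2}\varsigma^{\kappa-3/2}\,d\varsigma\le Cs^{\kappa-(i+1)/2}.
\]
Since $s^{\kappa-1}$ is integrable on $(0,1)$, the function $\psi_2$ is bounded, and $\psi_2(0,t)$ converges by dominated convergence.
\end{proof}

\section{Blow-up in bounded domains. Proof of Theorem \ref{main}}\label{s7}

Fix $\zeta_1,\zeta_2\in C_0^\infty(\Omega;[0,1])$ such that $\zeta_1=1$ near the origin and $\zeta_2=1$ near the support of $\zeta_1$. We seek a solution of (\ref{f}) of the form
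\begin{equation}\label{ansatz}
f=\zeta_2(F+\phi)+\psi,
\end{equation}
with $\phi$ defined on $\R^n$ and $\psi$ on $\bar\Omega$. Let
\begin{align*}
G^{in}&:=\zeta_1N(f)-N(F)-N'(F)\phi,\\
G^{out}&:=(1-\zeta_1)N(f)+(f_1,0)+\cL\big(\zeta_2(F+\phi)\big)-\zeta_2\cL(F+\phi).
\end{align*}
The function $\psi^0:=T^{\kappa-1}(1,\,t+T)$ solves $\psi^0_t=\cL\psi^0$ and has $\|\psi^0\|_{out}\le2$. It will make the initial density positive.

\begin{lem}\label{fix}
There is $M>0$ such that for all small $T>0$, the system
\begin{equation}\label{fp}
\phi=\mathcal S_{in}G^{in},\qquad\psi=\psi^0+\mathcal S_{out}G^{out}
\end{equation}
has a solution in $\mathcal B:=\{\|\phi\|_{in}\le M,\ \|\psi\|_{out}\le3\}$.
\end{lem}
\begin{proof}
We decompose $G^{in}=\zeta_1N'(F)\psi+\tilde G$, where
\[
\tilde G=\zeta_1\big\{N(F+\phi+\psi)-N(F)-N'(F)(\phi+\psi)\big\}-(1-\zeta_1)\big\{N(F)+N'(F)\phi\big\}.
\]
By (P1) and (P2), $\|\zeta_1N'(F)\psi\|_*\le K_3\|\psi\|_{out}$ with some $K_3\ge1$ independent of $T$. Set $M:=3K_1K_3+1$.

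We claim that on $\mathcal B$, the maps $\tilde G$ and $G^{out}$ are bounded in $\|\cdot\|_*$ by $CT^\kappa$ and have Lipschitz constants at most $CT^\kappa$.

In $\tilde G$, the first bracket is at least quadratic in $\phi+\psi$. It is therefore $O(s^{2\kappa})$ in $\langle\cdot\rangle_s$. On the support of $1-\zeta_1$ we have $[F]_s\le Cs^{1/2}$ by (P2), so the second bracket contributes $O(s^{1/2+\kappa})$.

For $G^{out}$, note that $|\phi_2|\le Cs^{\kappa-1/2}\|\phi\|_{in}$ in $\Omega$, and hence $[\zeta_2\phi]_s\le Cs^\kappa\|\phi\|_{in}$. On the support of $1-\zeta_1$ we thus have $[f]_s\le Cs^\kappa$, and $(1-\zeta_1)N(f)$ is $O(s^{2\kappa})$. Next, $\langle(f_1,0)\rangle_s\le s[f]_s\le Cs$. The commutator is a first order differential operator acting separately on each component of $F+\phi$, and its coefficients are compactly supported in $\Omega\setminus\{0\}$. It contributes $O(s^{1/2+\kappa})$.

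All these terms are sums of multilinear expressions. Their differences at two points of $\mathcal B$ therefore obey the same bounds, multiplied by the distance of the points. Dividing by $s^\kappa$ and using $s\le T$ and $\kappa<\frac14$ proves the claim.

By Lemmas \ref{inner} and \ref{outer}, the right-hand sides of (\ref{fp}) have norms at most $3K_1K_3+CT^\kappa$ and $2+CT^\kappa$. For small $T$ they thus map $\mathcal B$ into itself. In the norm $\|\phi\|_{in}+2K_1K_3\|\psi\|_{out}$ this map has Lipschitz constant at most $\frac12+CT^\kappa$, and Banach's fixed point theorem applies.
\end{proof}

It remains to verify regularity and positivity.

\begin{proof}[Proof of Theorem \ref{main}]
Take $n_0$ from Corollary \ref{three}, $(a,U,V)$ from Lemma \ref{prof}, and $(\phi,\psi)$ from Lemma \ref{fix}. Then
\[
(F+\phi)_t=\cL(F+\phi)+\zeta_1N(f).
\]
We multiply this by $\zeta_2$ and add the equation for $\psi$. This shows that (\ref{ansatz}) is a weak solution of the Neumann problem (\ref{f}). Its source terms are bounded on compact time intervals. By parabolic $L^p$ theory, $f$ and $\nabla f$ are locally H\"older continuous in $\bar\Omega\times(-T,0)$. Repeated use of Schauder estimates, first for $f_2$ and then for $f_1$, shows that $f$ is smooth there.

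At $t=-T$ and with $z=x/\sqrt T$, (\ref{tail}) gives
\[
Tf_1(x,-T)\ge\zeta_2(x)\Big(\frac UV(z)-MT^\kappa\omega(|z|)\Big)+T^\kappa.
\]
Choose $z_0>0$ such that $M\omega<1$ on $[z_0,\infty)$. For $|z|\ge z_0$ the right-hand side is then positive. For $|z|\le z_0$ it is positive if $T$ is small, because $U/V$ has a positive minimum there. The first equation in (\ref{f}) can be read as a linear homogeneous equation for $f_1$ whose coefficients are bounded on compact time intervals. So $f_1>0$ in $\bar\Omega\times[-T,0)$ by the maximum principle.

Hence $v:=e^{f_2-t}$ and $u:=f_1v$ form a smooth positive solution of the boundary value problem in (\ref{0}) on $[-\frac T2,0)$. For $x=\sqrt s\,z$ with $z$ in a bounded set, the bounds for $\phi$ and $\psi$ give
\[
sf_1=\frac UV(z)+O(s^\kappa),\qquad f_2+a\ln s=\ln V(z)+\psi_2(0,t)+O(s^\kappa)\qquad\mbox{as }s\to0.
\]
By Lemma \ref{outer}, $\psi_2(0,t)$ has a finite limit. This yields (\ref{conv}), and in particular $u$ becomes unbounded as $t\nearrow0$. Finally we shift time so that $-\frac T2$ becomes the initial instant, and we multiply $(u,v)$ by a constant to achieve $\int_\Omega u_0=m$.
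\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
By \cite{ZZ}, $\chi_\star(\Omega_n,D)$ is at least the right-hand side of (\ref{ZZ}), which exceeds $1-D$. For each $\chi\in(1-D,1]$, Theorem \ref{main} gives $\chi_\star(\Omega_n,D)\le\chi$ for all $n\ge n_0(D,\chi)$.
\end{proof}

\end{document}
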